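\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dM}{d_{\mathcal{M}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[$\Phi$-irregular sets with prescribed oscillation]{On entropy of $\Phi$-irregular sets with prescribed oscillation in maps with the shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The shadowing property entered dynamics with the work of Anosov and Bowen on hyperbolic systems, and it has since become a standard way of producing orbits with prescribed behavior. In this role it resembles the specification property, with two limitations. Arbitrarily accurate pseudo-orbits can move back and forth only within one chain recurrent class, and an orbit which traces them may be attracted to a different class. We study how much of the multifractal analysis of Birkhoff averages survives these limitations.

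Let $T$ be a continuous map of a compact metric space $X$ and let $\Phi\in\mathcal C(X,\R)$. The \emph{$\Phi$-irregular set} $I_\Phi(T)$ consists of the points $x$ at which the \emph{Birkhoff averages} $\frac1n\sum_{i=0}^{n-1}\Phi(T^ix)$ diverge. It is the disjoint union of the sets
$$
E_\Phi([a,b])=\Big\{x:\ \liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\Phi(T^ix)=a,\ \ \limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\Phi(T^ix)=b\Big\}
$$
with $a<b$. For $a=b$ the same formula defines the \emph{$\Phi$-level set} $R_\Phi(a)$. Although no invariant measure charges $I_\Phi(T)$, this set is often as large as the whole space in terms of entropy. This is known for symbolic and hyperbolic systems \cite{PP,BSch,FFW} and for maps with specification or almost specification \cite{CKS,Thom}. Under hypotheses of this kind the sizes of the individual sets $R_\Phi(a)$ and $E_\Phi([a,b])$ are also known, by the work of Takens and Verbitskiy \cite{TV}, Olsen \cite{Ol}, and Pfister and Sullivan \cite{PS2}.

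For maps with the shadowing property, Dong, Oprocha and Tian \cite{DOT} proved that the union of all $\Phi$-irregular sets is empty or has full entropy. Yin and Chen \cite{YC} obtained conditional variational principles for open sets of measures in the transitive case. The closest result to ours is due to Fory\'s-Krawiec, Kupka, Oprocha and Tian \cite[Theorem 3.1]{FKOT}. It says that if two ergodic measures on a chain recurrent class $Y$ give different integrals to $\Phi$, then
\begin{equation}\label{eq:old}
\htop(T,I_\Phi(T))\geq\htop(T,Y).
\end{equation}
Their construction traces pseudo-orbits with one fixed accuracy, so it determines the averages only up to a fixed error. Accordingly, they treat neighborhoods of levels rather than the sets $R_\Phi(a)$ or $E_\Phi([a,b])$. They also leave open whether $\htop(T,I_\Phi(T))$ is the supremum of the entropies of the classes that meet $I_\Phi(T)$.

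A second line of research concerns minimal subsystems. Under shadowing, the set $RR(T)$ of regularly recurrent points is dense in the non-wandering set \cite{Mooth,MO}. Li and Oprocha \cite{LO} approximated invariant measures, together with their entropy, by ergodic measures on almost one-to-one extensions of odometers; see also \cite{HLTYZ} for approximation by uniquely ergodic measures. Dong and Tian \cite{DT} showed that uniformly recurrent points carry full entropy under shadowing, and they studied the statistical behavior of such points in transitive expansive systems.

We show that the irregular behavior behind \eqref{eq:old} can be prescribed exactly, and that it already occurs at regularly recurrent points of minimal subsystems. Neither transitivity nor expansiveness is assumed. Under the hypotheses of \eqref{eq:old}, for every $0\le h<\htop(T,Y)$ there is a minimal set $Z$ in an arbitrarily small neighborhood of $Y$, with exactly two ergodic measures, such that
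$$
\htop(T,I_\Phi(T)\cap RR(T)\cap Z)=\htop(T,Z)=h.
$$
Moreover, every continuum of invariant measures on $Z$ is the set of limit measures for a set of regularly recurrent points of entropy $h$. This lets us compute the entropy of the pieces of $I_\Phi(T)$. Let $H_Y(c)$ be the supremum of the entropies of invariant measures on $Y$ that give $\Phi$ the integral $c$. We prove that
\begin{equation}\label{eq:new}
\htop(T,E_\Phi([a,b]))=\sup_Y\ \min\{H_Y(a),H_Y(b)\},
\end{equation}
where $Y$ runs over the classes on which both integrals $a$ and $b$ occur. Formula \eqref{eq:new} holds whenever $a=b$, and it holds for all pairs $a<b$ outside a countable union of Lipschitz curves. One would like to have it for all pairs, but this is false. The exceptional set can contain a segment, and there the entropy is not determined by the functions $H_Y$ at all.

Our construction follows the hierarchical block constructions of minimal and Toeplitz subshifts \cite{Gr,Wil}, whose use under shadowing goes back to \cite{MO,LO}. Passing from one accuracy to the next by means of a finite graph is close to the approach of Good and Meddaugh \cite{GM}. The additional ingredient is a way to combine regular recurrence with free choice. Each block contains sparsely placed copies of all blocks of the previous level, and the origin of time is put inside one of these copies.

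Section 2 collects the notation, the quoted results and two lemmas on loops. In Section 3 we first construct the minimal subsystems (Theorem \ref{thm:main}) and answer the question from \cite{FKOT} (Corollary \ref{cor:irr}). We then give a variational principle for every open condition on the set of limit measures (Theorem \ref{thm:open}), and prove \eqref{eq:new} together with bounds for vector-valued functions (Theorem \ref{thm:spec} and Corollary \ref{cor:spec}). Example \ref{ex} shows that these results are sharp.

\section{Preliminaries}

\subsection{Basic notions and definitions}

Throughout, $(X,d)$ is a compact metric space of diameter at most $1$, the map $T\colon X\to X$ is continuous, and $\N=\{0,1,\dots\}$. We put $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$ and $B_n(x,\eps)=\{y:d_n(x,y)<\eps\}$. A set is \emph{$(n,\eps)$-separated} if $d_n(x,y)>\eps$ for any two of its points. A \emph{continuum} is a nonempty compact connected set.

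\begin{defn}
A sequence $(x_n)$ is a \emph{$\delta$-pseudo-orbit} if $d(Tx_n,x_{n+1})<\delta$ for all $n$. A finite one $x_0,\dots,x_n$ with $n\ge1$ is a \emph{$\delta$-chain} of length $n$. The map $T$ has the \emph{shadowing property} if for every $\eps>0$ there is $\delta>0$ such that each $\delta$-pseudo-orbit $(x_n)_{n\in\N}$ is \emph{$\eps$-traced} by some $y\in X$, that is, $d(T^ny,x_n)<\eps$ for all $n$.
\end{defn}

Two points are \emph{chain related} if for every $\delta>0$ there are $\delta$-chains from each of them to the other. On the set $CR(T)$ of points related to themselves this is an equivalence relation. Its classes are the \emph{chain recurrent classes}, and their family is denoted by $C_c(X,T)$. Each class $Y$ is compact and invariant, and any two of its points are joined by $\delta$-chains lying in $Y$, for every $\delta>0$. Each $\omega$-limit set, and so each minimal set, lies in a single class (see \cite{Akin,HSZ}).

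\begin{defn}
A point $x$ is \emph{regularly recurrent} if for every $\eps>0$ there is $P\ge1$ such that $d(T^{nP}x,x)<\eps$ for all $n\in\N$. The set of these points is $RR(T)$.
\end{defn}

A \emph{word} of length $n$ is an element $w=(w_0,\dots,w_{n-1})$ of $X^n$. The \emph{distance} between two words of equal length is $\max_i d(w_i,w'_i)$. We call $w$ a \emph{$\delta$-loop at $p$} if $w_0=p$ and $w_0,\dots,w_{n-1},p$ is a $\delta$-chain. An infinite concatenation of $\delta$-loops at the same point is a $\delta$-pseudo-orbit.

\subsection{Measures}

Let $\M(X)$ be the space of Borel probability measures, and let $\M_T(Y)$ consist of the invariant ones supported in a compact invariant set $Y$. We metrize the weak$^*$ topology by
$$
\dM(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|: f\text{ is $1$-Lipschitz}\Big\}.
$$
Then $\dM\le1$, $\dM(\delta_x,\delta_y)=d(x,y)$, and $\dM(\sum t_i\mu_i,\sum t_i\nu_i)\le\sum t_i\dM(\mu_i,\nu_i)$ for convex combinations. For a word $w$ of length $n$ put $\E(w)=\frac1n\sum_i\delta_{w_i}$. Moving every entry of $w$ by at most $\eps$ changes $\E(w)$ by at most $\eps$, and so does deleting a proportion $\eps$ of the entries.

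Write $\E_n(x)=\E(x,Tx,\dots,T^{n-1}x)$, and let $V_T(x)$ be the set of limit points of $(\E_n(x))_n$. It is a continuum \cite[Proposition 3.8]{DGS}, and it lies in $\M_T(Y)$, where $Y$ is the class containing the $\omega$-limit set of $x$.

\subsection{Metric entropy}

The entropy $h_\mu(T)\in[0,\infty]$ is an affine function of $\mu$, and it equals the average of the entropies of the ergodic components of $\mu$ (see \cite{Wal}). We use Katok's entropy formula \cite{K} in the following form, for which see \cite[Proposition 2.1]{PS1}.

\begin{thm}\label{thm:katok}
Let $\lambda$ be ergodic and $g<h_\lambda(T)$. There is $\theta>0$ such that for every $\gamma>0$ and all large $n$ the set $\{x:\dM(\E_n(x),\lambda)<\gamma\}$ contains an $(n,\theta)$-separated set with at least $e^{gn}$ elements.
\end{thm}

\subsection{Topological entropy}

For $E\subseteq X$ let $C(E;t,n,\eps)$ be the infimum of $\sum_je^{-tn_j}$ over countable covers of $E$ by balls $B_{n_j}(x_j,\eps)$ with $n_j\ge n$. The \emph{Bowen topological entropy} of $E$ is
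$$
\htop(T,E)=\sup_{\eps>0}\ \inf\Big\{t\ge0:\lim_{n\to\infty}C(E;t,n,\eps)=0\Big\}.
$$
For compact invariant $E$ it is the usual topological entropy, so it equals the supremum of $h_\mu(T)$ over $\M_T(E)$. The supremum of an empty set of entropies is taken to be $0$.

\begin{thm}[Bowen {\cite[Theorems 2 and 3]{Bow}}]\label{thm:bowen}
\leavevmode
\begin{enumerate}
\item If $t\ge0$ and $\inf_{\mu\in V_T(x)}h_\mu(T)\le t$ for all $x\in E$, then $\htop(T,E)\le t$.
\item If $\mu$ is ergodic, then $\htop(T,\{x:V_T(x)=\{\mu\}\})=h_\mu(T)$.
\end{enumerate}
\end{thm}

\subsection{Loops}

The first lemma is a standard consequence of Theorem \ref{thm:katok}. What matters is that $\theta$ does not depend on $\delta$.

\begin{lem}\label{lem:base}
Let $Y\in C_c(X,T)$, $\mu_1,\dots,\mu_m\in\M_T(Y)$ and $\gamma>0$. Let $g=0$ or $0<g<\min_ih_{\mu_i}(T)$. There is $\theta>0$ such that for every $\delta>0$ there are $p\in Y$, $P\ge1$ and finite sets $A_1,\dots,A_m\subseteq Y^P$ of $\delta$-loops at $p$ with the following properties: $|A_i|\ge e^{gP}$, distinct words in $A_i$ are at distance greater than $\theta$, and $\dM(\E(w),\mu_i)<\gamma$ for $w\in A_i$.
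\end{lem}

\begin{proof}
Suppose that $g>0$. Apply the law of large numbers to independent samples from the ergodic decomposition of each $\mu_i$. This gives $R\ge1$, ergodic measures $\lambda_{i,j}\in\M_T(Y)$ and real numbers $g_{i,j}<h_{\lambda_{i,j}}(T)$, for $1\le j\le R$, such that
$$
\dM\Big(\frac1R\sum_j\lambda_{i,j},\mu_i\Big)<\frac\gamma3,\qquad \frac1R\sum_jg_{i,j}>g.
$$
By Theorem \ref{thm:katok} for $T|_Y$, there is $\theta>0$ such that for all large $n$ we have $(n,\theta)$-separated sets $\Gamma_{i,j}\subseteq Y$ with $|\Gamma_{i,j}|\ge e^{g_{i,j}n}$ and $\dM(\E_n(x),\lambda_{i,j})<\gamma/3$ for $x\in\Gamma_{i,j}$.

Fix $\delta>0$ and $p\in Y$. The pairs joined by a $\delta$-chain in $Y$ of a given length form an open subset of $Y\times Y$. By compactness there is $M$ such that every pair is joined by such a chain of length at most $M$. Given $(x_1,\dots,x_R)\in\prod_j\Gamma_{i,j}$, connect $p$, the orbit segments of length $n$ of $x_1,\dots,x_R$, and $p$ again by $R+1$ such chains. The result is a $\delta$-loop at $p$.

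Keep only the loops with the most frequent vector of chain lengths. They have a common length $L_i\le Rn+(R+1)M$, their mutual distances exceed $\theta$, and there are at least $M^{-R-1}\exp(n\sum_jg_{i,j})$ of them. For large $n$ this number is at least $e^{gL_i}$, and the chains occupy a proportion less than $\gamma/3$ of each loop. Put $P=L_1\cdots L_m$ and let $A_i$ consist of all concatenations of $P/L_i$ of these loops.

If $g=0$, omit the conditions on entropy and let $\Gamma_{i,j}$ consist of one generic point of $\lambda_{i,j}$.
\end{proof}

The second lemma is the only place where shadowing is needed. It makes a concatenation of loops arbitrarily accurate, at a cost in length that does not depend on the number of loops.

\begin{lem}\label{lem:lift}
Suppose that every $\delta$-pseudo-orbit is $\eps$-traced. Let $W$ be a nonempty finite set of $\delta$-loops of length $P$ at a common point, and let $\delta'>0$. There are $p'\in X$ and integers $q,F\ge1$ with the following property. For every positive multiple $N$ of $q$ and every $u\in W^N$ there are $a,b\in W^F$ and a $\delta'$-loop at $p'$, of length $(N+2F)P$, within distance $\eps$ of the concatenation $aub$.
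\end{lem}

\begin{proof}
Take a sequence $(v^j)_{j\in\N}$ in $W$ in which every finite string of elements of $W$ occurs infinitely often. Let $x$ be a point which $\eps$-traces its concatenation, and put $x_j=T^{jP}x$. Partition $X$ into finitely many cells of diameter less than $\delta'$, and let $Q_j$ be the cell containing $x_j$.

Define a finite labeled graph with an edge from $Q$ to $Q'$ labeled $v$ whenever $(Q_j,v^j,Q_{j+1})=(Q,v,Q')$ for infinitely many $j$. Its vertices are the endpoints of the edges. From some index on, these triples form a walk that uses every edge infinitely often. Hence the graph is strongly connected, and every finite string over $W$ is the label of a walk.

For each edge $e$ fix an index $j$ at which it occurs, and put $\xi_e=(x_j,Tx_j,\dots,T^{P-1}x_j)$. This word is within $\eps$ of the label of $e$. If $e'$ can follow $e$, then the image of the last point of $\xi_e$ lies in the same cell as the first point of $\xi_{e'}$. Fix an edge $e_0$, and let $p'$ be the first point of $\xi_{e_0}$. Replacing each edge $e$ by $\xi_e$ turns a closed walk beginning with $e_0$ into a $\delta'$-loop at $p'$, within $\eps$ of the label of the walk.

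Let $q$ be the period of the graph, and let $V$ be the cyclic class of the initial vertex $Q_*$ of $e_0$ (see \cite[Section 4.5]{LM}). Choose a multiple $F$ of $q$ so large that for every $Q\in V$ there are walks of length exactly $F$ from $Q_*$ to $Q$, beginning with $e_0$, and from $Q$ to $Q_*$.

Let $u\in W^N$ with $q\mid N$, and let $v\in W$. The string $uv$ repeated $q$ times labels a walk. Since $N+1\equiv1\pmod q$, the $q$ copies of $u$ start in all $q$ cyclic classes. So one of them starts, and hence ends, in $V$. Adding a walk of length $F$ on each side of this copy gives the required closed walk.
\end{proof}

\section{Main results}

\subsection{$\Phi$-irregular points in minimal subsystems}

\begin{thm}\label{thm:main}
Let $(X,T)$ have the shadowing property, let $Y$ be a chain recurrent class, and let $\mu_1,\dots,\mu_m\in\M_T(Y)$ and $\eta>0$. Let $h=0$ or $0<h<\min_ih_{\mu_i}(T)$. Then there are a minimal set $Z$ in the $\eta$-neighborhood of $Y$ and measures $\nu_1,\dots,\nu_m$ with $\dM(\nu_i,\mu_i)<\eta$ such that:
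\begin{enumerate}
\item $\M_T(Z)=\conv\{\nu_1,\dots,\nu_m\}$ and $\htop(T,Z)=h$;
\item for every sequence $(\rho_j)_{j\in\N}$ in $\M_T(Z)$, the set
$$
\Big\{x\in Z\cap RR(T):\ \lim_{n\to\infty}\dM\Big(\E_n(x),\frac1n\sum_{j<n}\rho_j\Big)=0\Big\}
$$
is nonempty and has entropy $h$;
\item for every continuum $K\subseteq\M_T(Z)$, the set $\{x\in Z\cap RR(T):V_T(x)=K\}$ is nonempty and has entropy $h$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\eta<1$. If $h>0$, fix a strictly decreasing sequence $h_k\to h$ with $h_1<\min_ih_{\mu_i}(T)$. If $h=0$, put $h_k=0$. Let $\gamma_k=2^{-k}\eta/10$, and let $\theta$ be given by Lemma \ref{lem:base} for $g=h_1$ and $\gamma=\gamma_1$. Put
$$
\eps_k=2^{-k}\min\{\eta,\theta\}/10\le\gamma_k,\qquad r_k=\sum_{j\ge k}\eps_j=2\eps_k.
$$
Choose $\delta_k\in(0,\eps_k]$ such that every $\delta_k$-pseudo-orbit is $\eps_k$-traced.

\medskip
\noindent\textbf{Step 1. Families of loops.}
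For $k\ge1$ we define finite sets
$$
A_k=A_{k,1}\cup\dots\cup A_{k,m}\subseteq U_k\subseteq W_k
$$
of $\delta_k$-loops of a common length $P_k$ at a common point, and measures $\nu_{k,i}\in\M(X)$, such that:
\begin{enumerate}
\item[(a)] $|A_{k,i}|=\lceil e^{h_kP_k}\rceil$;
\item[(b)] distinct words in $A_{k,i}$ are at distance greater than $\theta-2(r_1-r_k)$;
\item[(c)] $\dM(\E(w),\nu_{k,i})\le\gamma_k$ for $w\in A_{k,i}$.
\end{enumerate}
For $k=1$ take subsets of the right cardinality of the sets from Lemma \ref{lem:base} with $\delta=\delta_1$. Put $U_1=W_1=A_1$ and $\nu_{1,i}=\mu_i$.

Suppose that level $k$ is defined, and enumerate $W_k=\{e_1,\dots,e_{s_k}\}$. Let $q_k,F_k$ be given by Lemma \ref{lem:lift} for $W_k$, $\eps=\eps_k$ and $\delta'=\delta_{k+1}$. Take a large $N_k\equiv-1\pmod{q_k}$ with
\begin{equation}\label{eq:N}
(2F_k+1)/N_k\le\gamma_k.
\end{equation}
Split a string $u\in U_k^{s_kN_k}$ into strings $u_1,\dots,u_{s_k}$ of $N_k$ words each. Lemma \ref{lem:lift} provides a $\delta_{k+1}$-loop $\Lambda_k(u)$, at a point independent of $u$, within $\eps_k$ of a concatenation
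\begin{equation}\label{eq:pattern}
a\ e_1\,u_1\ e_2\,u_2\ \cdots\ e_{s_k}u_{s_k}\ b,\qquad a,b\in W_k^{F_k}.
\end{equation}
Its length is $P_{k+1}=(s_k(N_k+1)+2F_k)P_k$. The interval of indices occupied by $e_j$ in \eqref{eq:pattern} is the \emph{$j$-th marked place}. The $s_kN_k$ intervals occupied by the words of $u$ are the \emph{free places}. All these places have length $P_k$, and their positions do not depend on $u$. By \eqref{eq:N}, the free places cover all but a proportion $\gamma_k$ of the indices. Put
$$
W_{k+1}=\Lambda_k\big(U_k^{s_kN_k}\big),\qquad U_{k+1}=\Lambda_k\big(A_k^{s_kN_k}\big).
$$

By (b), distinct strings $u\in A_{k,i}^{s_kN_k}$ give words $\Lambda_k(u)$ at distance greater than $\theta-2(r_1-r_{k+1})>0$. By (c), these words satisfy
\begin{equation}\label{eq:drift}
\dM(\E(\Lambda_k(u)),\nu_{k,i})\le\eps_k+2\gamma_k\le3\gamma_k.
\end{equation}
Cover $\M(X)$ by $J$ sets of diameter at most $\gamma_{k+1}$, where $J$ does not depend on $N_k$. One of them contains $\E(\Lambda_k(u))$ for at least $\max\{1,J^{-1}e^{h_kP_ks_kN_k}\}$ such strings $u$. Since $P_ks_kN_k/P_{k+1}\to1$ as $N_k\to\infty$, we can take $N_k$ so large that this number is at least $e^{h_{k+1}P_{k+1}}$. Let $A_{k+1,i}$ consist of exactly $\lceil e^{h_{k+1}P_{k+1}}\rceil$ of the corresponding words, and let $\nu_{k+1,i}=\E(w)$ for one of them. This completes the induction.

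By \eqref{eq:drift}, the limit $\nu_i=\lim_k\nu_{k,i}$ exists and $\dM(\nu_i,\nu_{k,i})\le6\gamma_k$. In particular $\dM(\nu_i,\mu_i)<\eta$, and
\begin{equation}\label{eq:pure}
\dM(\E(w),\nu_i)\le7\gamma_k\qquad\text{for }w\in A_{k,i}.
\end{equation}
Write $\Delta=\conv\{\nu_1,\dots,\nu_m\}$.

\medskip
\noindent\textbf{Step 2. The set $Z$.}
Let $\Sigma_k\subseteq X^\N$ be the compact set of all shifts of infinite concatenations of words from $W_k$. Put
$$
Z_k=\{z:\text{there is }\xi\in\Sigma_k\text{ with }d(T^nz,\xi_n)\le r_k\text{ for all }n\},\qquad Z=\bigcap_kZ_k.
$$
The sets $Z_k$ are compact, nonempty and satisfy $T(Z_k)\subseteq Z_k$. They decrease, by \eqref{eq:pattern} and the equality $r_k=\eps_k+r_{k+1}$. So $Z$ is a nonempty compact invariant set, and it lies within $r_1<\eta$ of $Y$.

Let $z,z'\in Z$. The point $z$ is within $r_k$ of an entry of some $e_j\in W_k$. The orbit of $z'$ follows a whole word of $W_{k+1}$ within $r_{k+1}$, so on its $j$-th marked place it follows $e_j$ within $r_k$. Thus it comes within $2r_k$ of $z$. Since $k$ is arbitrary, $Z$ is minimal.

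The first $n$ terms of a sequence in $\Sigma_k$ take at most $P_k|W_k|^{n/P_k+2}$ values. This number therefore bounds the size of any $(n,2r_k)$-separated subset of $Z$. For $k\ge2$,
$$
\frac{\log|W_{k+1}|}{P_{k+1}}\le\frac{\log|U_k|}{P_k}\le\frac{\log|A_{k-1}|}{P_{k-1}}\le h_{k-1}+\frac{\log 2m}{P_{k-1}}.
$$
Hence $\htop(T,Z)\le h$.

Let $k\ge2$. By \eqref{eq:pure}, the measure $\E(w)$ is within $9\gamma_{k-1}$ of $\Delta$ for $w\in U_k$, and therefore within $9\gamma_{k-1}+2\gamma_k$ of $\Delta$ for $w\in W_{k+1}$. For $z\in Z$, every measure in $V_T(z)$ is thus within $10\gamma_{k-1}+r_{k+1}$ of $\Delta$, for all $k$. So $\Delta$ contains all ergodic measures on $Z$, and $\M_T(Z)\subseteq\Delta$.

\medskip
\noindent\textbf{Step 3. Construction of regularly recurrent points.}
Fix a sequence $(\rho_j)$ in $\Delta$. Write $\rho_j=\sum_ic_{j,i}\nu_i$ as a convex combination, and put $\sigma_i(n)=\sum_{j<n}c_{j,i}$. The functions $\sigma_i$ are nondecreasing, and $\sum_i\sigma_i(n)=n$.

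For $k\ge2$ we choose a word $w^k\in W_k$ and an integer $0\le o_k<P_k$. We think of $w^k$ as written on the time interval $[-o_k,t_k)$, where $t_k=P_k-o_k$. Start with a fixed $w^2\in W_2$ and $o_2=0$.

Suppose that $w^k$ and $o_k$ are chosen, and let $j$ be the index with $w^k=e_j$ in the enumeration of $W_k$. Put
$$
o_{k+1}=o_k+\big(F_k+(j-1)(N_k+1)\big)P_k.
$$
Then the $j$-th marked place of the word $w^{k+1}=\Lambda_k(u)$ will be exactly $[-o_k,t_k)$. It remains to choose $u$. In the free places to the left of $-o_k$ put a fixed word from $U_k$. In each free place to the right of $t_k$ put a word $\Lambda_{k-1}(u')\in U_k$ with $u'\in A_{k-1}^{s_{k-1}N_{k-1}}$. The free places of these latter words are time intervals of length $P_{k-1}$ inside $[t_k,t_{k+1})$. We call them the \emph{slots of stage $k$}. Choosing all the strings $u'$ amounts to filling each slot with a word from $A_{k-1}$.

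We fill the slots from left to right, and give each of them a \emph{type} in $\{1,\dots,m\}$. Let $\ell_i(t)$ be the number of times in $[0,t)$ that lie in slots of type $i$, of any stage. A slot of stage $k$ starting at time $t$ receives the least type $i$ that maximizes $\sigma_i(t)-\ell_i(t)$. It is then filled with an arbitrary word from $A_{k-1,i}$. The position, stage and type of every slot are determined by the words put in the earlier slots. Let $\Omega$ be the set of all resulting infinite sequences of choices.

Fix $\omega\in\Omega$. Every marked place is followed by $N_{k}$ free places, so $t_{k+1}\ge N_kP_k$. By \eqref{eq:N},
\begin{equation}\label{eq:time}
(2F_{k-1}+1)P_{k-1}\le\gamma_{k-1}t_k\qquad\text{for }k\ge3.
\end{equation}
On $[-o_k,t_k)$ the words $w^k$ and $w^{k+1}$ are within $\eps_k$ of each other. So for each $n\ge0$ the entries of the words $w^k$ at time $n$ converge as $k\to\infty$. Since $\delta_k\to0$, the limits form the orbit of a point $x=x(\omega)$. This orbit is within $r_k$ of $w^k$ on $[0,t_k)$. Consequently,
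\begin{equation}\label{eq:trace}
\text{on a slot of stage $k$, the orbit of $x$ is within $r_{k-1}$ of the word put there.}
\end{equation}

For $l>k\ge2$, the word $w^l$ is within $r_k-r_l$ of a concatenation of words from $W_k$, and $o_l\equiv o_k\pmod{P_k}$. Let $l\to\infty$ and use the finiteness of $W_k$. We find that the orbit of $x$ is within $r_k$ of an infinite concatenation of words from $W_k$ written from time $-o_k$ on. Hence $x\in Z$.

Apply the last observation with $k+1$ in place of $k$. By the choice of $o_{k+1}$, the entry with index $o_{k+1}$ of \emph{every} word in $W_{k+1}$ is within $\eps_k$ of the entry of $w^k$ with index $o_k$. So all points $T^{nP_{k+1}}x$, $n\in\N$, are within $r_k$ of that entry, and $d(T^{nP_{k+1}}x,x)\le2r_k$. Thus $x\in RR(T)$.

\medskip
\noindent\textbf{Step 4. The slots cover almost all the time.}
Let $k\ge3$ and $t_k\le n\le t_{k+1}$. We count the times in $[t_k,n)$ that do not lie in a slot contained in $[0,n)$.

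To the right of $t_k$, each non-free stretch of $w^{k+1}$ has length at most $F_kP_k$ and follows $N_k$ free places. These stretches contribute at most $\gamma_kn$. In each free place of $w^{k+1}$ contained in $[t_k,n)$, the slots miss a proportion at most $\gamma_{k-1}$. In the free place cut by $n$, if there is one, they miss at most an initial stretch of length $(F_{k-1}+1)P_{k-1}$, a proportion $F_{k-1}/N_{k-1}\le\gamma_{k-1}$ of the remaining part before $n$, and one incomplete slot. By \eqref{eq:time}, the total is at most
$$
\gamma_kn+\gamma_{k-1}n+(F_{k-1}+2)P_{k-1}\le3\gamma_{k-1}n.
$$

Now let $k\ge4$ and $t_k\le n<t_{k+1}$. Apply this estimate to $[t_k,n)$ and to $[t_{k-1},t_k)$, and note that $t_{k-1}\le P_{k-1}\le\gamma_{k-1}n$. We obtain:
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{the slots of stages $k-1$ and $k$ contained in $[0,n)$}\\
\text{have total length at least }(1-5\gamma_{k-2})n.
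\end{gathered}
\end{equation}
Since $n<P_{k+1}$, we have $k\to\infty$ as $n\to\infty$, uniformly in $\omega$.

\medskip
\noindent\textbf{Step 5. Empirical measures.}
Let $n$ and $k$ be as in \eqref{eq:cover}. Suppose that $t<n$ is the starting time of the last slot of type $i$ that starts before $n$. Since $\sum_j(\sigma_j(t)-\ell_j(t))\ge0$, the rule for choosing types gives $\ell_i(t)\le\sigma_i(t)$. Therefore
$$
\ell_i(n)\le\sigma_i(n)+P_{k-1}\le\sigma_i(n)+\gamma_{k-1}n.
$$
This bound is trivial if there is no such slot. By \eqref{eq:cover} we also have $\sum_i\ell_i(n)=n-o(n)$. Hence $\ell_i(n)=\sigma_i(n)+o(n)$ for every $i$.

It follows that the slots of type $i$ in \eqref{eq:cover} have total length $\sigma_i(n)+o(n)$. By \eqref{eq:pure} and \eqref{eq:trace}, the empirical measure of the orbit of $x$ on each of them is within $7\gamma_{k-2}+r_{k-2}$ of $\nu_i$. Since $\sum_i\sigma_i(n)\nu_i=\sum_{j<n}\rho_j$, we conclude that
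\begin{equation}\label{eq:follow}
\lim_{n\to\infty}\dM\Big(\E_n(x),\frac1n\sum_{j<n}\rho_j\Big)=0.
\end{equation}
Constant sequences $(\rho_j)$ show that $\Delta\subseteq\M_T(Z)$. So $\M_T(Z)=\Delta$.

\medskip
\noindent\textbf{Step 6. Entropy.}
Let $\mathbb P$ be the probability measure on $\Omega$ under which each slot, given the earlier choices, is filled uniformly at random with a word of the required type. Fix $\tau\in(0,1)$. By \eqref{eq:cover} there is $n_\tau$ such that for all $n\ge n_\tau$ and all $\omega$, the slots contained in $[0,n)$ have total length at least $(1-\tau)n$.

Suppose that $n\ge n_\tau$ and that $x(\omega)$ and $x(\omega')$ lie in the same ball $B_n(z,\theta/4)$. We claim that $\omega'$ agrees with $\omega$ on all slots of $\omega$ contained in $[0,n)$. Otherwise consider the first slot on which they differ. It has the same position, stage and type for both sequences. By (b) and \eqref{eq:trace},
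$$
d_n(x(\omega),x(\omega'))>\theta-4r_1>\theta/2,
$$
which is a contradiction.

By (a), a slot of length $L$ can be filled in at least $e^{hL}$ ways. So the set $\{\omega':x(\omega')\in B_n(z,\theta/4)\}$ lies in a cylinder of probability at most $e^{-h(1-\tau)n}$. Any countable cover of $x(\Omega)$ by balls $B_{n_j}(z_j,\theta/4)$ with $n_j\ge n_\tau$ thus yields a cover of $\Omega$ by such cylinders, and
$$
\sum_je^{-h(1-\tau)n_j}\ge1.
$$
Hence $\htop(T,x(\Omega))\ge h(1-\tau)$ for every $\tau$. Together with \eqref{eq:follow} and the bound $\htop(T,Z)\le h$, this proves (1) and (2).

Finally, let $K\subseteq\Delta$ be a continuum. By compactness and connectedness there is a sequence $(\kappa_l)$ in $K$ with $\dM(\kappa_l,\kappa_{l+1})\to0$ whose every tail is dense in $K$. Put $\rho_0=\kappa_1$ and $\rho_j=\kappa_l$ for $l!\le j<(l+1)!$. For $l!\le n\le(l+1)!$, the mean $\frac1n\sum_{j<n}\rho_j$ is within $1/l$ of the segment $[\kappa_{l-1},\kappa_l]$. For $n=(l+1)!$ it is within $1/l$ of $\kappa_l$. So the set of limit points of these means is $K$, and (3) follows from (2).
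\end{proof}

For $\Phi\in\mathcal C(X,\R^D)$ and a chain recurrent class $Y$, write
\begin{gather*}
\Phi_*\mu=\int\Phi\,d\mu,\qquad L_\Phi(Y)=\Phi_*(\M_T(Y)),\\
H_Y(c)=\sup\{h_\mu(T):\mu\in\M_T(Y),\ \Phi_*\mu=c\}\quad\text{for }c\in L_\Phi(Y).
\end{gather*}
The set $L_\Phi(Y)$ is compact and convex. The limit points of the Birkhoff averages at $x$ form the set $\Phi_*(V_T(x))$. For $D=1$, the hypothesis of \eqref{eq:old} says exactly that $L_\Phi(Y)$ is not a single point.

\begin{cor}\label{cor:irr}
Let $(X,T)$ have the shadowing property and let $\Phi\in\mathcal C(X,\R)$.
\begin{enumerate}
\item Suppose that $Y\in C_c(X,T)$ and that $L_\Phi(Y)$ is not a single point. Let $h=0$ or $0<h<\htop(T,Y)$. Then every neighborhood of $Y$ contains a minimal set $Z$ with exactly two ergodic measures such that $I_\Phi(T)\cap RR(T)\cap Z$ is nonempty and
$$
\htop(T,I_\Phi(T)\cap RR(T)\cap Z)=\htop(T,Z)=h.
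$$
\item We have
\begin{align*}
\htop(T,I_\Phi(T))&=\htop(T,I_\Phi(T)\cap RR(T))\\
&=\sup\{\htop(T,Y):Y\in C_c(X,T),\ I_\Phi(T)\cap Y\ne\emptyset\}.
\end{align*}
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $\mu_1\in\M_T(Y)$, with $h_{\mu_1}(T)>h$ if $h>0$, and choose $\lambda\in\M_T(Y)$ with $\Phi_*\lambda\ne\Phi_*\mu_1$. For small $t>0$, Theorem \ref{thm:main} applies to $\mu_1$ and $\mu_2=(1-t)\mu_1+t\lambda$. If $\eta$ is small, then $\Phi_*\nu_1\ne\Phi_*\nu_2$. So $\M_T(Z)$ is a segment with two extreme points. Apply part (3) of the theorem with $K=\M_T(Z)$.

(2) Let $s$ be the supremum in the statement. Let $s'$ be the supremum of $\htop(T,Y)$ over the classes for which $L_\Phi(Y)$ is not a point. If $x\in I_\Phi(T)$, then $V_T(x)\subseteq\M_T(Y)$ for such a class. This gives $s\le s'$ and, by Theorem \ref{thm:bowen}, $\htop(T,I_\Phi(T))\le s'$. By (1), $s'\le\htop(T,I_\Phi(T)\cap RR(T))$. Each set $Z$ from (1) lies in a class that meets $I_\Phi(T)$ and has entropy at least $h$. Hence $s'\le s$.
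\end{proof}

Part (2) answers the question raised after Corollary 3.2 in \cite{FKOT}. The equality of its first and last terms could also be obtained by applying the results of \cite{FKOT} to $T|_{CR(T)}$, which inherits shadowing \cite{Mooth}.

\subsection{Open conditions on limit measures}

We equip the set of continua in $\M_T(X)$ with the Hausdorff metric.

\begin{thm}\label{thm:open}
Let $(X,T)$ have the shadowing property and let $\mathcal O$ be an open set of continua in $\M_T(X)$. Then the sets $\{x\in X:V_T(x)\in\mathcal O\}$ and $\{x\in RR(T):V_T(x)\in\mathcal O\}$ both have entropy
$$
\sup\Big\{\inf_{\mu\in K}h_\mu(T):\ K\in\mathcal O,\ K\subseteq\M_T(Y)\text{ for some }Y\in C_c(X,T)\Big\}.
$$
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{thm:bowen}(1). For the lower bound, let $K\in\mathcal O$ lie in $\M_T(Y)$ and let $0<h<\inf_{\mu\in K}h_\mu(T)$. Take $\eta>0$ such that every continuum within $2\eta$ of $K$ belongs to $\mathcal O$. As $K$ is a continuum, it contains an $\eta$-dense sequence $\mu_1,\dots,\mu_m$ with $m\ge2$ and $\dM(\mu_i,\mu_{i+1})<\eta$. Apply Theorem \ref{thm:main} to these measures. The union $K'$ of the segments $[\nu_i,\nu_{i+1}]$ is a continuum within $2\eta$ of $K$. So $K'\in\mathcal O$, and the regularly recurrent points with $V_T(x)=K'$ have entropy at least $h$.
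\end{proof}

For instance, fix $t\ge0$ and let $\mathcal O$ consist of the continua $K$ for which $\Phi_*(K)$ has length greater than $t$. Then the points whose Birkhoff averages oscillate by more than $t$ have entropy
$$
\sup\big\{\min\{h_\mu(T),h_\nu(T)\}:\ Y\in C_c(X,T),\ \mu,\nu\in\M_T(Y),\ \Phi_*\nu-\Phi_*\mu>t\big\}.
$$
The case $t=0$ contains \eqref{eq:old}. The condition $\Phi_*(K)\subseteq(a-\theta,a+\theta)$ gives the formula in terms of chain recurrent classes from \cite[Theorem 3.6]{FKOT}.

\subsection{Prescribed oscillation and level sets}

Let $\Phi\in\mathcal C(X,\R^D)$ and let $C\subseteq\R^D$ be a continuum. Put $E_\Phi(C)=\{x:\Phi_*(V_T(x))=C\}$, which agrees with the notation of the introduction. Define
\begin{align*}
\underline H(C)&=\sup\Big\{\inf_{c\in C}H_Y(c):\ Y\in C_c(X,T),\ C\subseteq\inte L_\Phi(Y)\Big\},\\
\overline H(C)&=\sup\Big\{\inf_{c\in C}H_Y(c):\ Y\in C_c(X,T),\ C\subseteq L_\Phi(Y)\Big\},
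\end{align*}
where the interior is taken in $\R^D$.

\begin{thm}\label{thm:spec}
Let $(X,T)$ have the shadowing property. For every $\Phi\in\mathcal C(X,\R^D)$ and every continuum $C\subseteq\R^D$,
$$
\underline H(C)\le\htop(T,E_\Phi(C)\cap RR(T))\le\htop(T,E_\Phi(C))\le\overline H(C).
$$
If $C\subseteq\inte L_\Phi(Y)$ for some class $Y$, then $E_\Phi(C)\cap RR(T)\ne\emptyset$.
\end{thm}

\begin{proof}
Let $x\in E_\Phi(C)$, and let $Y$ be the class with $V_T(x)\subseteq\M_T(Y)$. Then $C\subseteq L_\Phi(Y)$, and each $c\in C$ equals $\Phi_*\mu$ for some $\mu\in V_T(x)$. So $\inf_{\mu\in V_T(x)}h_\mu(T)\le\overline H(C)$, and Theorem \ref{thm:bowen} gives the last inequality.

Now let $C\subseteq\inte L_\Phi(Y)$, and let $h=0$ or $0<h<\inf_{c\in C}H_Y(c)$. If $h=0$, the conditions on entropy below are to be omitted. For $c\in C$ choose $\mu\in\M_T(Y)$ with $\Phi_*\mu=c$ and $h_\mu(T)>h$. Choose also $\lambda_0,\dots,\lambda_D\in\M_T(Y)$ whose images span a simplex with $c$ in its interior. For small $t>0$ the measures $(1-t)\mu+t\lambda_j$ have entropy greater than $h$, and their images still span a simplex with $c$ in its interior.

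By compactness of $C$, we obtain $\mu_1,\dots,\mu_m\in\M_T(Y)$ of entropy greater than $h$, and $\beta>0$, such that $\conv\{\Phi_*\mu_i\}$ contains the closed $\beta$-neighborhood of $C$. Apply Theorem \ref{thm:main} with $\eta$ so small that $|\Phi_*\nu_i-\Phi_*\mu_i|<\beta$ for all $i$. For every $c\in C$ and every unit vector $v$,
$$
\max_i\langle v,\Phi_*\nu_i\rangle>\max_i\langle v,\Phi_*\mu_i\rangle-\beta\ge\langle v,c\rangle.
$$
Hence $C\subseteq\conv\{\Phi_*\nu_i\}=\Phi_*(\M_T(Z))$.

The compact set $K=\{\nu\in\M_T(Z):\Phi_*\nu\in C\}$ is mapped onto the connected set $C$ with convex fibers, so it is connected. By Theorem \ref{thm:main}(3), the points $x\in Z\cap RR(T)$ with $V_T(x)=K$ form a nonempty set of entropy $h$. All of them lie in $E_\Phi(C)$.
\end{proof}

\begin{cor}\label{cor:spec}
Let $(X,T)$ have the shadowing property and let $\Phi\in\mathcal C(X,\R)$. There is a set $\mathcal N\subseteq\{(a,b):a<b\}$ such that
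$$
\htop(T,E_\Phi([a,b]))=\sup\big\{\min\{H_Y(a),H_Y(b)\}:\ Y\in C_c(X,T),\ [a,b]\subseteq L_\Phi(Y)\big\}
$$
for all $a\le b$ with $(a,b)\notin\mathcal N$. For $a<b$ with $(a,b)\notin\mathcal N$, the set $E_\Phi([a,b])\cap RR(T)$ has the same entropy.

The set $\mathcal N$ is covered by countably many Lipschitz curves, and it meets each line $a+b=\mathrm{const}$ in a countable set. If $(a,b)\in\mathcal N$, then $a=\min L_\Phi(Y)$ or $b=\max L_\Phi(Y)$ for some class $Y$. In particular, for every $a\in\R$,
$$
\htop(T,R_\Phi(a))=\sup\Big\{h_\mu(T):\ \mu\in\M_T(Y),\ Y\in C_c(X,T),\ \int\Phi\,d\mu=a\Big\}.
$$
\end{cor}

\begin{proof}
Entropy is affine, so $\inf_{[a,b]}H_Y=\min\{H_Y(a),H_Y(b)\}$. Thus the right-hand side of the first formula is $\overline H([a,b])$. Let $\mathcal N$ be the set of pairs $a<b$ with $\underline H([a,b])<\overline H([a,b])$. For $a<b$ outside $\mathcal N$ the claims follow from Theorem \ref{thm:spec}. The statement about endpoints is immediate from the definitions.

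The set $\mathcal N$ is the union, over rational $q>0$, of the sets
$$
\mathcal N_q=\{(a,b):a<b,\ \underline H([a,b])<q<\overline H([a,b])\}.
$$
If $a'<a<b<b'$, then $\underline H([a,b])\ge\overline H([a',b'])$. Hence any two points of $\mathcal N_q$ satisfy $(a-a')(b-b')\ge0$, that is,
$$
|(b-a)-(b'-a')|\le|(a+b)-(a'+b')|.
$$
So on $\mathcal N_q$ the quantity $b-a$ is a $1$-Lipschitz function of $a+b$. This proves the remaining assertions about $\mathcal N$.

It remains to consider $a=b$. By Theorem \ref{thm:spec}, it suffices to show that $\htop(T,R_\Phi(a))\ge h_\mu(T)$ when $a$ is an endpoint of $L_\Phi(Y)$ and $\mu\in\M_T(Y)$ satisfies $\Phi_*\mu=a$. In this case almost every ergodic component $\lambda$ of $\mu$ has $\Phi_*\lambda=a$, so its generic points lie in $R_\Phi(a)$. By Theorem \ref{thm:bowen}(2), $\htop(T,R_\Phi(a))\ge h_\lambda(T)$. Averaging over $\lambda$ finishes the proof.
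\end{proof}

\begin{rem}
The upper bounds above hold for every dynamical system. The lower bounds may be applied to $T|_{CR(T)}$, which has the same chain recurrent classes as $T$. So all results of this section remain true if only $T|_{CR(T)}$ is assumed to have the shadowing property.
\end{rem}

We finish by showing that the exceptional set cannot be removed. The device of stacking shifts of finite type over a convergent sequence is known; see \cite{GOP} and \cite[Section 6]{Kaw}.

\begin{ex}\label{ex}
Let $S\subseteq\{0,1\}^\N$ consist of the sequences with at most one change of symbol. Let $S_k$ consist of those with at most one change in each block of length $k+1$. The sets $S_k$ decrease to $S$, so
$$
X_0=(\{0\}\times S)\cup\bigcup_{k\ge1}(\{1/k\}\times S_k)
$$
is compact. We use the maximum metric, with distance $2^{-\min\{n:y_n\ne y'_n\}}$ between distinct sequences. Let $T_0(t,y)=(t,\sigma y)$, where $\sigma$ is the shift.

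The map $T_0$ has the shadowing property. Indeed, fix $M\ge2$ and let $(t_n,y^n)$ be a $2^{-M}M^{-2}$-pseudo-orbit. Either $t_n=1/k$ for all $n$ and some $k<M$, or $t_n\le1/M$ for all $n$; in the latter case put $k=M$. In both cases $y^n\in S_k$ for all $n$. The sequence $y=(y^n_0)_{n\in\N}$ satisfies $y_{n+j}=y^n_j$ for $0\le j\le M$. So $y\in S_k$, and the orbit of $(1/k,y)$ stays within $1/M$ of the pseudo-orbit.

Let $Q$ be the one-sided full shift over $\{0,1\}$ or over $[0,1]$. It has shadowing, and its entropy $h_Q$ is $\log2$ or $\infty$, respectively. The product $X=X_0\times Q$ has shadowing too. Put
$$
Y=\{0\}\times S\times Q,\qquad\Phi(t,y,z)=\frac t2+(1-t)y_0.
$$
Both $S$ and $Q$ are chain transitive and have fixed points, so $Y$ is chain transitive. The coordinate $t$ is invariant and has a totally disconnected range. Hence $Y$ is a chain recurrent class, and it attracts no point outside itself. The only ergodic measures on $S$ are carried by its two fixed points, so $L_\Phi(Y)=[0,1]$ and $H_Y\equiv h_Q$. At each point of $Y$ the averages of $\Phi$ converge to $0$ or to $1$. On a level $t>0$ they stay in $[t/2,1-t/2]$. This has four consequences.

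\begin{enumerate}
\item For $0<b\le1$ the set $E_\Phi([0,b])$ is empty, while $\overline H([0,b])=h_Q>0$. So formula \eqref{eq:new} fails on a whole segment, and the bound $\dim_H\mathcal N\le1$ implied by Corollary \ref{cor:spec} is optimal.

\item No $\Phi$-irregular point has its $\omega$-limit set in $Y$. So in Theorem \ref{thm:main} and Corollary \ref{cor:irr} the neighborhood of $Y$ cannot be replaced by $Y$.

\item For the function $\Psi=(\Phi,t)$ with values in $\R^2$ and $C=\{(1/2,0)\}$, the set $E_\Psi(C)$ is empty, while $\overline H(C)=h_Q$. So the formula for all level sets does not extend to $D=2$.

\item Let $h_Q=\infty$. Add to $X$ a disjoint copy of the product shift $\{0,1\}^\N\times Q$, with $\Phi(y,z)=y_0$ on it. Shadowing is preserved. The new class, like $Y$, has $L_\Phi=[0,1]$ and $H\equiv\infty$, so the set of functions $H_{Y'}$, with $Y'$ ranging over the classes, is unchanged. But now $E_\Phi([0,b])$ contains $\{y\}\times Q$ for any sequence $y$ in which the symbol $1$ has lower frequency $0$ and upper frequency $b$. Thus it has infinite entropy. Hence no formula in terms of this set of functions can hold for all pairs $a<b$.
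\end{enumerate}
\end{ex}

\begin{thebibliography}{99}
\bibitem{Akin} E. Akin, \textit{The general topology of dynamical systems}, Grad. Stud. Math. 1, Amer. Math. Soc., 1993.
\bibitem{BSch} L. Barreira, J. Schmeling, \textit{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.
\bibitem{Bow} R. Bowen, \textit{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.
\bibitem{CKS} E. Chen, T. K\"upper, L. Shu, \textit{Topological entropy for divergence points}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1173--1208.
\bibitem{DGS} M. Denker, C. Grillenberger, K. Sigmund, \textit{Ergodic theory on compact spaces}, Lecture Notes in Math. 527, Springer, 1976.
\bibitem{DOT} Y. Dong, P. Oprocha, X. Tian, \textit{On the irregular points for systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2108--2131.
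\bibitem{DT} Y. Dong, X. Tian, \textit{Different statistical future of dynamical orbits over expanding or hyperbolic systems (II): nonempty syndetic center}, arXiv:1803.06796.
\bibitem{FFW} A. Fan, D. Feng, J. Wu, \textit{Recurrence, dimension and entropy}, J. London Math. Soc. \textbf{64} (2001), 229--244.
\bibitem{FKOT} M. Fory\'s-Krawiec, J. Kupka, P. Oprocha, X. Tian, \textit{On entropy of $\Phi$-irregular and $\Phi$-level sets in maps with the shadowing property}, arXiv:1909.08463 (numbering as in the 2019 version).
\bibitem{GM} C. Good, J. Meddaugh, \textit{Shifts of finite type as fundamental objects in the theory of shadowing}, Invent. Math. \textbf{220} (2020), 715--736.
\bibitem{GOP} C. Good, P. Oprocha, M. Puljiz, \textit{Shadowing, asymptotic shadowing and s-limit shadowing}, arXiv:1701.05383.
\bibitem{Gr} C. Grillenberger, \textit{Constructions of strictly ergodic systems I. Given entropy}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1973), 323--334.
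\bibitem{HSZ} M. W. Hirsch, H. L. Smith, X.-Q. Zhao, \textit{Chain transitivity, attractivity, and strong repellors for semidynamical systems}, J. Dynam. Differential Equations \textbf{13} (2001), 107--131.
\bibitem{HLTYZ} X. Hou, W. Lin, X. Tian, Y. Yuan, X. Zhao, \textit{Conditional entropy realization and approximation by uniquely ergodic measures}, arXiv:2606.28771.
\bibitem{K} A. Katok, \textit{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.
\bibitem{Kaw} N. Kawaguchi, \textit{On $C^0$-genericity of distributional chaos}, arXiv:2011.05641.
\bibitem{LO} J. Li, P. Oprocha, \textit{Properties of invariant measures in dynamical systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2257--2294.
\bibitem{LM} D. Lind, B. Marcus, \textit{An introduction to symbolic dynamics and coding}, Cambridge Univ. Press, 1995.
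\bibitem{Mooth} T. K. S. Moothathu, \textit{Implications of pseudo-orbit tracing property for continuous maps on compacta}, Topology Appl. \textbf{158} (2011), 2232--2239.
\bibitem{MO} T. K. S. Moothathu, P. Oprocha, \textit{Shadowing, entropy and minimal subsystems}, Monatsh. Math. \textbf{172} (2013), 357--378.
\bibitem{Ol} L. Olsen, \textit{Multifractal analysis of divergence points of deformed measure theoretical Birkhoff averages}, J. Math. Pures Appl. \textbf{82} (2003), 1591--1649.
\bibitem{PP} Ya. Pesin, B. Pitskel', \textit{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. \textbf{18} (1984), 307--318.
\bibitem{PS1} C.-E. Pfister, W. G. Sullivan, \textit{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity \textbf{18} (2005), 237--261.
\bibitem{PS2} C.-E. Pfister, W. G. Sullivan, \textit{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.
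\bibitem{TV} F. Takens, E. Verbitskiy, \textit{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 317--348.
\bibitem{Thom} D. J. Thompson, \textit{Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5395--5414.
\bibitem{Wal} P. Walters, \textit{An introduction to ergodic theory}, Grad. Texts in Math. 79, Springer, 1982.
\bibitem{Wil} S. Williams, \textit{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 95--107.
\bibitem{YC} Z. Yin, E. Chen, \textit{The conditional variational principle for maps with the pseudo-orbit tracing property}, arXiv:1610.09106.
\end{thebibliography}
\end{document}
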